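# Optimal stopping under probability distortion without commitment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known optimal rules for stopping a diffusion under probability distortion presume that the agent can bind her future selves. These rules are determined only up to the choice of a Skorokhod embedding, and we show that this choice can take the place of commitment. We construct a family of embeddings that contains those of Azéma–Yor and Bass, and use it to prove the following characterization. Let $w$ be a smooth distortion that overweights some probability. The precommitted optimum can be implemented, for every payoff, by a stopping time that no later self wishes to shorten in any way, if and only if $w''<0$ and $-w'/w''$ is concave. Such a stopping time is in particular an intrapersonal equilibrium. For reverse $S$-shaped distortions, where Markov equilibria typically stop at once, we show that a trailing stop is a profitable equilibrium when $\int_0^1 w(p)p^{-1}dp>1$. This condition is sharp among trailing stops, and it holds for all Tversky–Kahneman and one-parameter Prelec distortions.

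## 1. Introduction

A plan is of little use to someone who knows that she will abandon it. Two examples illustrate the point. A gambler who overweights small probabilities enters a fair game with 1 dollar and plans to play until she has 0 or 100. The plan appeals to her because it resembles a lottery ticket. At 99, however, she faces a small chance of a large loss, and she leaves. Foreseeing this she would leave at 98, and so on, until there is no reason to enter. Now let her plan instead to leave once her fortune has fallen by a quarter from its highest level. Whatever has happened, what lies ahead is then a limited loss and a small chance of a large gain.

Probability distortion is a central ingredient of rank-dependent preferences and of cumulative prospect theory [19,21,24]. It makes dynamic choice time inconsistent, as Barberis [2] showed for casino gambling. Xu and Zhou [23] solved the optimal stopping problem for an agent who can commit. They first find the best distribution of the stopped state and then realize it by a Skorokhod embedding; see [10,12,13,14] for further developments. They left open how to treat an agent who cannot commit.

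Subsequent work on that question has followed Strotz [20], mostly with rules that depend only on the current state [5,15,16]. Its best-known conclusions are negative. Ebert and Strack showed that a naive prospect theory agent never stops [7], and that a sophisticated one who uses two-threshold rules never starts [8]. Randomization can alter the first conclusion [11]. Huang, Nguyen-Huu and Zhou [16] characterized the Markov equilibria and found nontrivial ones when the assumptions of [8] fail. The precommitted optimum, however, is usually path dependent, and so lies outside this theory.

In this paper we ask whether the precommitted optimum can itself be carried out without commitment. All embeddings of the optimal distribution are equally good for the initial self. They are not equally good for her successors, who evaluate *conditional* distributions. We therefore look for an embedding that every later self prefers to all earlier stopping times, and we call such a plan *self-enforcing*. A related restriction to stopping times that precede a given one is used by Jin and Yang [17].

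The answer depends on one function, the *tolerance* $-w'/w''$ of the distortion $w$. The optimum is self-enforcing for all payoffs exactly when the tolerance is positive and concave (Theorem 4.2). In that case the distortion selects its own embedding. For power distortions it is the Azéma–Yor embedding [1], and for the Wang transform [22] it is the Bass embedding [3]. In general it is obtained by letting all conditional tail probabilities solve one stochastic differential equation, whose coefficient is the tolerance.

For reverse $S$-shaped distortions we turn to the weaker, standard notion of equilibrium. We show that the conclusion of [8] is reversed once the agent remembers the running maximum (Theorem 5.2). For an open range of power payoffs, a Tversky–Kahneman agent even obtains her precommitted value in equilibrium (Theorem 5.4).

The description of an embedding through its conditional distributions is due to Eldan [9] and Cox and Källblad [6]. Stochastic flows with a random critical starting point were studied by Bass and Burdzy [4]. We also use Machina's idea of a local utility function [18].

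Section 2 formulates the problem and Section 3 constructs the embeddings. Sections 4 and 5 treat concave and reverse $S$-shaped distortions. Section 6 concludes, and two technical proofs are deferred to the appendices.

## 2. Formulation

### 2.1. The problem

The process to be stopped solves
$$
dS_t=\varsigma(S_t)\,dB_t,\qquad S_0=s>0. \tag{2.1}
$$
Here $B$ is a Brownian motion, and $\varsigma$ is positive and locally Lipschitz on $(0,\infty)$. We assume that $S$ does not reach $0$ in finite time. Then $S_t\to S_\infty:=0$ almost surely. The problem of [23] for a geometric Brownian motion with drift reduces to (2.1) by a change of scale, which is absorbed in the payoff.

The payoff $u:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing. The distortion $w:[0,1]\to[0,1]$ is continuous and strictly increasing, with $w(0)=0$ and $w(1)=1$. A distribution $\mu$ on $[0,\infty)$ has the value
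$$
J(\mu)=\int_0^\infty w\big(\mu(u>y)\big)\,dy .
$$
Write $H(x)=\mu((x,\infty))$ for its survival function. If $u$ is locally absolutely continuous, a change of variable gives the distribution formulation
$$
J(\mu)=u(0)+\int_0^\infty u'(x)\,w(H(x))\,dx . \tag{2.2}
$$

A *plan* is a stopping time $\tau\le\infty$ of a filtration that satisfies the usual conditions and in which $B$ is a Brownian motion. As in [23], the filtration may be larger than that of $B$. We write $J(\tau)$ for the value of the law of $S_\tau$.

By Fatou's lemma, $\mathbf E S_\tau\le s$. If equality holds, then $S_{t\wedge\tau}$ is a uniformly integrable martingale. Conversely, every law with mean $s$ is the law of some $S_\tau$; this is classical and also follows from Theorem 3.1. The *precommitted value* is therefore
$$
V:=\sup_\tau J(\tau)=\sup\Big\{J(\mu):\int x\,\mu(dx)\le s\Big\}. \tag{2.3}
$$

### 2.2. Self-enforcing plans and equilibria

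For stopping times $\rho\le\sigma$, let $J_\rho(\sigma)$ be the value of the conditional law of $S_\sigma$ given $\mathcal F_\rho$. This is how the self at time $\rho$ evaluates $\sigma$.

**Definition 2.1.** A plan $\tau$ is *self-enforcing* if
$$
J_\rho(\tau)\ge J_\rho(\sigma)\quad\text{a.s., for all stopping times }\rho\le\sigma\le\tau .
$$
It is an *equilibrium* if $J_\rho(\tau)\ge u(S_\rho)$ a.s. for all stopping times $\rho\le\tau$.

The second notion is that of [8,16], with the history in place of the current state. Each self stops if and only if $\tau$ has occurred. Before $\tau$, she weakly prefers to continue. From $\tau$ on she gains nothing by continuing, because her successors stop at once.

The first notion is stronger, as one sees by taking $\sigma=\rho$. No self would change a self-enforcing plan even if she could dictate the behavior of all her successors up to $\tau$. In particular, a naive agent who has placed a stop order at $\tau$, and who re-optimizes continually, is content to wait for its execution.

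One cannot also ask that no self wish to *extend* the plan. Suppose $w(p)>p$ and $u'(x)>0$. The fair gamble that pays $x+\varepsilon(1-p)$ with probability $p$, and $x-\varepsilon p$ otherwise, has value $u(x)+\varepsilon u'(x)(w(p)-p)+o(\varepsilon)$. It beats stopping at $x$ when $\varepsilon$ is small. This is the mechanism behind [7].

### 2.3. Examples

Where $w''<0$, define the *tolerance* of $w$ by
$$
I(p)=-\frac{w'(p)}{w''(p)} .
$$
It is concave for each of the following families. Here $\Phi$ and $\phi$ are the standard normal distribution function and density.

| Distortion $w(p)$ | Tolerance $I(p)$ |
|---|---|
| $p^\alpha$, $0<\alpha<1$ | $p/(1-\alpha)$ |
| $1-(1-p)^a$, $a>1$ | $(1-p)/(a-1)$ |
| $\Phi(\Phi^{-1}(p)+a)$, $a>0$ | $\phi(\Phi^{-1}(p))/a$ |
| $(1-e^{-ap})/(1-e^{-a})$, $a>0$ | $1/a$ |
| $\log(1+ap)/\log(1+a)$, $a>0$ | $p+1/a$ |
| $(1+a)p/(1+ap)$, $a>0$ | $(1+ap)/(2a)$ |

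Concavity of $w$ alone is not enough. The distortion $(p+\sqrt p)/2$ has the strictly convex tolerance $4p^{3/2}+2p$.

The best-known reverse $S$-shaped distortions are those of Tversky and Kahneman [21] and of Prelec [19]:
$$
w(p)=\frac{p^\delta}{(p^\delta+(1-p)^\delta)^{1/\delta}},\qquad w(p)=\exp\big(-(-\log p)^\delta\big). \tag{2.4}
$$
Here $0<\delta<1$. In the first case we consider those $\delta$ for which $w$ is increasing.

## 3. Embedding by a stochastic flow

In this section $I:(0,1)\to(0,\infty)$ is an arbitrary concave function, and
$$
\xi(p):=-\int_{1/2}^p\frac{dv}{I(v)} .
$$
If $I$ is the tolerance of $w$, then $\xi$ equals $\log w'$ up to a constant.

**Theorem 3.1.** *Let $\mu$ be a law on $[0,\infty)$ with mean $s$ and survival function $H$. There is a plan $\tau$ with $S_\tau\sim\mu$ and the following property. For a stopping time $\rho\le\tau$, let $H_\rho$ be the conditional survival function of $S_\tau$ given $\mathcal F_\rho$. Then, almost surely,*
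$$
x\mapsto \xi(H_\rho(x))-\xi(H(x))\quad\text{is nondecreasing on }\{x:0<H_\rho(x)<1\}. \tag{3.1}
$$
*If $\mu(\{0\})=0$, then $\tau<\infty$ almost surely.*

*Proof.* **Step 1: the flow.** Let $W$ be a Brownian motion with augmented filtration $(\mathcal G_t)$. For rational $p\in(0,1)$ solve
$$
dM_t(p)=I(M_t(p))\,dW_t,\qquad M_0(p)=p, \tag{3.2}
$$
with absorption at $0$ and $1$. Since $I$ is locally Lipschitz, there is a unique strong solution. It is a bounded martingale. Its limit lies in $\{0,1\}$, because $I>0$ on $(0,1)$.

We have $\xi'=-1/I$, and $\xi''=I'/I^2$ almost everywhere. Before absorption, Itô's formula gives
$$
d\xi(M_t(p))=-dW_t+\tfrac12 I'(M_t(p))\,dt .
$$
Let $p_2<p_1$. Until one of the two solutions is absorbed, the difference $\xi(M_t(p_2))-\xi(M_t(p_1))$ has time derivative
$$
\tfrac12\big[I'(M_t(p_2))-I'(M_t(p_1))\big].
$$
By concavity this is nonnegative as long as $M_t(p_2)\le M_t(p_1)$. The difference starts at a positive value, so it is nondecreasing. It follows that $M_t(p_2)\le M_t(p_1)$ for all $t\le\infty$, and that
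$$
\xi(M_t(p_2))-\xi(M_t(p_1))\ \ge\ \xi(p_2)-\xi(p_1) \tag{3.3}
$$
whenever both solutions lie in $(0,1)$.

**Step 2: the target variable.** Put $U=\inf\{p\in\mathbb Q\cap(0,1):M_\infty(p)=1\}$, with $\inf\emptyset=1$. Since $M_\infty(p)$ is monotone in $p$ and $\mathbf P(M_\infty(p)=1)=p$, the variable $U$ is uniform. Moreover,
$$
M_t(p)=\mathbf P(U<p\mid\mathcal G_t).
$$
Let $X=\inf\{x\ge0:H(x)\le U\}$. Then $\{X>x\}=\{U<H(x)\}$, so $X\sim\mu$. The martingale $N_t=\mathbf E[X\mid\mathcal G_t]$ is continuous and nonnegative, with $N_0=s$ and $N_\infty=X$.

**Step 3: the time change.** Define
$$
A_t=\int_0^t\frac{\mathbf 1_{\{N_v>0\}}\,d\langle N\rangle_v}{\varsigma^2(N_v)},\qquad \gamma_r=\inf\{t:A_t>r\},\qquad \tau=A_\infty .
$$
Let $\mathcal F_r$ be the augmented filtration generated by $\mathcal G_{\gamma_r}$ and an independent Brownian motion. Then $\tau$ is a stopping time. The process $N_{\gamma_r}$ is a continuous local martingale whose quadratic variation has density $\varsigma^2(N_{\gamma_r})$ on $[0,\tau)$.

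Define $B$ by $dB_r=dN_{\gamma_r}/\varsigma(N_{\gamma_r})$ on $[0,\tau)$, and continue it with the increments of the independent motion. By Lévy's theorem, $B$ is a Brownian motion. By pathwise uniqueness, the solution of (2.1) satisfies $S_r=N_{\gamma_r}$ on $[0,\tau)$. Letting $r\uparrow\tau$ gives $S_\tau=X$. In particular, $\tau<\infty$ exactly when $X>0$.

**Step 4: the conditional laws.** For rational $p$, the process $M_{\gamma_r}(p)$ is a right-continuous version of $\mathbf P(U<p\mid\mathcal F_r)$. By optional sampling, the conditional distribution function $m(p)=\mathbf P(U<p\mid\mathcal F_\rho)$ equals $M_{\gamma_\rho}(p)$ at all rational $p$, almost surely. So $m$ satisfies (3.3) at rational points, and by left-continuity at all points where $0<m<1$. Since $H_\rho(x)=m(H(x))$ and $H$ is nonincreasing, (3.1) follows. ∎

**Example 3.2 (Azéma–Yor).** Let $I(p)=p$. A constant multiple of $I$ only changes the speed of the flow. With $E_t=\exp(W_t-t/2)$, we have $M_t(p)=pE_t$ until absorption at $1$. Put $q=1/\max_{v\le t}E_v$ and $\theta=qE_t$. At the corresponding time $\rho$,
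$$
H_\rho(x)=\begin{cases}1,&H(x)\ge q,\\ \theta H(x)/q,&H(x)<q.\end{cases} \tag{3.4}
$$
The running maximum of $S$ is the mean of the top fraction $q$ of $\mu$. The plan ends when $\theta$ tends to $0$, that is, when $S$ falls to the corresponding quantile. This is the Azéma–Yor stopping time.

**Example 3.3 (Bass).** Let $I=\phi\circ\Phi^{-1}$. Then $\Phi^{-1}(M_t(p))=e^{t/2}(\Phi^{-1}(p)+Z_t)$, where $Z_t=\int_0^te^{-v/2}dW_v$. Hence $U=\Phi(-Z_\infty)$, and $X$ is a nondecreasing function of the standard normal variable $Z_\infty$. This is the Bass embedding.

In both examples $\tau$ is a stopping time of $S$ alone. The same is true for every $I$ when $\mu$ has finite support. In that case finitely many of the $M(p)$ determine $N$, and between absorption times they solve a locally Lipschitz system driven by $S$.

## 4. Concave $w(\cdot)$

If $w(p)\le p$ for all $p$ and $u$ is concave, then immediate stopping is optimal by Jensen's inequality. We exclude such distortions.

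**Assumption 4.1.** The distortion $w$ is twice continuously differentiable on $(0,1)$ with $w'>0$, and $w(p)>p$ for some $p$.

**Theorem 4.2.** *Under Assumption 4.1 the following are equivalent.*

1. *$w''<0$ on $(0,1)$, and the tolerance $-w'/w''$ is concave.*
2. *For every payoff $u$ and every $s$, the precommitted value $V$ is the supremum of $J$ over self-enforcing plans. If $V$ is finite and attained, then it is attained by a self-enforcing plan.*
3. *For every concave, piecewise linear and bounded payoff $u$ and every $s$, some optimal plan is self-enforcing.*

Statement 2 implies statement 3. Indeed, such a payoff is constant beyond some $b>s$, and $J$ attains its maximum on the compact set of laws on $[0,b]$ with mean $s$. We prove the other two implications in turn.

### 4.1. Sufficiency

We need the first-order condition for (2.3), which is proved in Appendix A.

**Lemma 4.3.** *Let $w$ be concave and continuously differentiable on $(0,1)$. Suppose that $V<\infty$ and that $\mu$, with survival function $H$, attains (2.3). Then the least concave majorant $\bar u$ of $u$ is finite, and $\bar u=u$ holds $\mu$-almost surely. Moreover, there is $\lambda\ge0$ such that*
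$$
\bar u'(x)\,w'(H(x))=\lambda\quad\text{for a.e. $x$ with }0<H(x)<1. \tag{4.1}
$$

*Proof that 1 implies 2.* Suppose first that $V$ is finite and attained by $\mu$. By shifting $\mu$ to the right if necessary, we may assume that its mean is $s$. Let $\tau$ be the plan of Theorem 3.1, with $I$ the tolerance of $w$.

Fix stopping times $\rho\le\sigma\le\tau$. Let $\mu_\rho$ and $\nu$ be the conditional laws of $S_\tau$ and $S_\sigma$ given $\mathcal F_\rho$, with survival functions $H_\rho$ and $G$. Since $S_\sigma=\mathbf E[S_\tau\mid\mathcal F_\sigma]$, the law $\nu$ is almost surely smaller than $\mu_\rho$ in convex order. In particular, $G=H_\rho$ outside the interval $D=\{0<H_\rho<1\}$.

Let $\bar J$ be the value computed with $\bar u$. Then $J(\nu)\le\bar J(\nu)$, while $J(\mu_\rho)=\bar J(\mu_\rho)$ almost surely by Lemma 4.3. We may assume that the latter is finite.

The marginal local utility of the self at time $\rho$ is
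$$
g(x):=\bar u'(x)\,w'(H_\rho(x))=\lambda\exp\big(\xi(H_\rho(x))-\xi(H(x))\big),\qquad\text{a.e. }x\in D,
$$
where we used (4.1). By (3.1), $g$ is *nondecreasing*. Also $\int_Dg\,H_\rho\,dx<\infty$, since $pw'(p)\le w(p)$. Formula (2.2) and the concavity of $w$ give
$$
\bar J(\nu)-\bar J(\mu_\rho)=\int_D\bar u'\,\big(w(G)-w(H_\rho)\big)\,dx\le\int_Dg\,(G-H_\rho)\,dx .
$$
The last integral is the integral of a convex primitive of $g$ against $\nu-\mu_\rho$, so it is nonpositive. Thus $J_\rho(\sigma)\le J_\rho(\tau)$, and $\tau$ is self-enforcing.

In general, take $b>s$ and apply this to the payoff $u_b(x)=u(x\wedge b)$. It has an optimal law with mean $s$ carried by $[0,b]$. The resulting plan keeps $S$ in $[0,b]$, so it is also self-enforcing for $u$. By monotone convergence, its value increases to $V$ as $b\to\infty$. ∎

The proof shows how the embedding works. The initial self is locally risk neutral about her optimal plan, by (4.1). The flow makes every later self locally risk seeking about what remains of it. Stopping earlier can only reduce risk, so no later self wants to do it.

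**Example 4.4.** Let $u(x)=x^\gamma$ and $w(p)=p^\alpha$, with $0<\gamma<\alpha<1$. Xu and Zhou [23, Example 1] found that the optimal law is Pareto. Among its infinitely many embeddings they chose
$$
\tau=\inf\Big\{t:\ S_t\le\frac{\alpha-\gamma}{1-\gamma}\max_{v\le t}S_v\Big\}.
$$
By Example 3.2, this is the plan constructed above. Selling at this percentage of the historical high is therefore both optimal and self-enforcing. For a power distortion, the Azéma–Yor embedding of the optimal law is self-enforcing whatever the payoff.

### 4.2. Necessity

*Proof that 3 implies 1.* Write $T_x$ for the hitting time of $x$ by $S$.

**Step 1: $w$ is concave.** The least concave majorant of $w$ is not affine. Hence there is $\lambda>0$ for which $w(p)-\lambda p$ has a unique maximizer $p_0$, and $0<p_0<1$. Indeed, all but countably many $\lambda$ strictly between the extreme slopes of the majorant have this property.

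Take $u(x)=x\wedge1$ and $s=p_0$. For a law with survival function $H$ and mean at most $s$,
$$
\int_0^1w(H)\,dx\le\int_0^1\big(w(H)-\lambda H\big)\,dx+\lambda s\le w(p_0).
$$
Equality throughout holds only for $(1-p_0)\delta_0+p_0\delta_1$. So an optimal plan $\tau$ has $S_\tau\in\{0,1\}$ and $\tau\ge T_1$.

Suppose that $w$ is not concave. Then $w(\theta)<\alpha w(p')+(1-\alpha)w(p'')$ for some $\theta=\alpha p'+(1-\alpha)p''$, with $p'>p''$ and $0<\alpha<1$. The event $\{T_\theta<T_1\}$ has positive probability. On it, the self at $T_\theta$ values $\tau$ at $w(\theta)$.

She can instead embed the law whose survival function is $p'$ on $[0,\alpha)$, $p''$ on $[\alpha,1)$ and $0$ afterwards. This law has mean $\theta$, and its Azéma–Yor embedding ends no later than $T_1$. Its value is larger than $w(\theta)$, which contradicts statement 3.

**Step 2: a family of curves.** The open set $\{w''<0\}$ is now nonempty. Let $O$ be one of its components, and put $\xi=\log w'$. For $\Delta>0$, define $\Gamma(p)\in O$ by
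$$
\xi(\Gamma(p))=\xi(p)+\Delta,
$$
on the subinterval of $O$ where this is possible. The function $\Gamma$ is increasing, and $\Gamma(p)<p$. We claim that it is convex.

If not, there are $m_-<p_1<m_+$ such that $p_2:=\Gamma(p_1)$ satisfies $p_2>L(p_1)$. Here $L$ is the increasing affine function that agrees with $\Gamma$ at $m_\pm$. Choose $d>0$ so small that $y_\pm:=m_\pm+d\,\Gamma(m_\pm)<1$. Put $s=p_1+dp_2$, so that $y_-<s<y_+$.

Let $u(0)=0$, and let $u$ have slope $1/w'(p_1)$ on $(0,1)$, slope $1/w'(p_2)$ on $(1,1+d)$, and slope $0$ afterwards. This payoff is concave. On these three intervals, the unique maximizers of $u'(x)w(p)-p$ are $p_1$, $p_2$ and $0$. As in Step 1, the optimal law is therefore unique. It is carried by $\{0,1,1+d\}$, and its survival function is $p_1$ on $[0,1)$ and $p_2$ on $[1,1+d)$.

Let $\tau$ be a self-enforcing optimal plan, and let $\rho$ be the exit time of $(y_-,y_+)$. Then $\rho<\tau$. Put
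$$
M_1=\mathbf P(S_\tau\ge1\mid\mathcal F_\rho),\qquad M_2=\mathbf P(S_\tau=1+d\mid\mathcal F_\rho),
$$
so that $M_1+dM_2=S_\rho$. We show that
$$
M_2\le\Gamma(m_\pm)\quad\text{a.s. on }\{S_\rho=y_\pm\}. \tag{4.2}
$$

For rational $r>0$, let $\sigma_r=T_1$ on $\{T_1\le\rho+r\}$ and $\sigma_r=\tau$ otherwise. Then $\rho\le\sigma_r\le\tau$. Put
$$
\varepsilon_r=\mathbf P(T_1\le\rho+r,\ S_\tau=1+d\mid\mathcal F_\rho).
$$
The variable $S_{\sigma_r}$ also takes values in $\{0,1,1+d\}$ and has conditional mean $S_\rho$. Hence
$$
J_\rho(\sigma_r)=\frac{w(M_1+d\varepsilon_r)}{w'(p_1)}+d\,\frac{w(M_2-\varepsilon_r)}{w'(p_2)} .
$$
Where (4.2) fails, we have $\Gamma(m_\pm)<M_2\le M_1<m_\pm$. Then $w'(M_2)/w'(M_1)<e^\Delta=w'(p_2)/w'(p_1)$. So the last display has a positive derivative in $\varepsilon_r$ at $0$, where it equals $J_\rho(\tau)$.

The conditional law of $T_1-\rho$ has no atoms in $[0,\infty)$. Thus $\varepsilon_r$ increases continuously from $0$ to $M_2>0$ as $r$ grows. For some rational $r$ we obtain $J_\rho(\sigma_r)>J_\rho(\tau)$. This can happen only on a null set, which proves (4.2).

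Let $\bar m$ be the average of $m_\pm$ with the weights $\mathbf P(S_\rho=y_\pm)$. Taking expectations in (4.2) gives $p_2\le L(\bar m)$. On the other hand, $\mathbf ES_\rho=s$ reads
$$
\bar m+dL(\bar m)=p_1+dp_2 .
$$
Therefore $\bar m\le p_1$, and $p_2\le L(\bar m)\le L(p_1)<p_2$. This contradiction proves that $\Gamma$ is convex.

**Step 3: the tolerance is concave.** Differentiating the definition of $\Gamma$ gives $\Gamma'(p)=I(\Gamma(p))/I(p)$. Define $f$ on $\xi(O)$ by $f(\xi(p))=\log I(p)$. Since $\xi$ is decreasing, the convexity of $\Gamma$ says that $f(z+\Delta)-f(z)$ is nonincreasing in $z$. This holds for every $\Delta>0$, so the continuous function $f$ is concave.

Hence $I$ is locally Lipschitz, and its derivative $I'(p)=-f'(\xi(p))$ is nonincreasing. Thus $I$ is concave on $O$, and in particular bounded above there. At an endpoint of $O$ inside $(0,1)$ we would have $w''=0$ and $I\to\infty$. So $O=(0,1)$. ∎

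Section 4.2 makes no assumption on the filtration. When statement 1 fails, neither path dependence nor randomization can make the optimum self-enforcing for all payoffs.

## 5. Reverse $S$-shaped $w(\cdot)$

Theorem 4.2 rules out a universal self-enforcing solution for the distortions in (2.4). We now ask what they allow in equilibrium.

**Assumption 5.1.** There is $p^*\in(0,1)$ such that $w(p)/p$ is nonincreasing and greater than $1$ on $(0,p^*)$, while $w(p)<p$ on $(p^*,1)$.

We first recall the argument of [8]. Let $u$ be concave and strictly increasing, and suppose that $(1-w(p))/(1-p)\to\infty$ as $p\to1$, as in (2.4). Consider the exit time of an interval $(a,b)$ containing $s$. If $b=\infty$, the outcome is $a<s$, which is worse than stopping at once. If $b<\infty$, a self at $b-\varepsilon$ stands to gain $O(\varepsilon)$, and she risks a fixed loss with a weight much larger than $\varepsilon$. So no such exit time is an equilibrium.

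Write $S^*_t=\max_{v\le t}S_v$. A *trailing stop* is a plan of the form
$$
\tau=\inf\{t\ge0:S_t\le\ell(S^*_t)\},
$$
where $\ell$ is nondecreasing and right-continuous, with $0\le\ell(m)\le m$. It satisfies $S_\tau=\ell(S^*_\tau)$. The relevant constant is
$$
\kappa:=\int_0^1\frac{w(p)}{p}\,dp\in(0,\infty],
$$
the distorted mean of a standard exponential variable.

### 5.1. When does the agent start?

**Theorem 5.2.** *Let Assumption 5.1 hold.*

*(a) Suppose that $\kappa>1$ and that $u$ is continuously differentiable near $s$, with $u'(s)>0$. Then there is a trailing stop $\tau>0$ such that $J_\rho(\tau)>u(S_\rho)$ a.s. on $\{\rho<\tau\}$, for all stopping times $\rho\le\tau$. In particular, $\tau$ is an equilibrium and $J(\tau)>u(s)$.*

*(b) Suppose that $\kappa\le1$ and that $u$ is bounded, concave and strictly increasing. Then $\tau=0$ is the only trailing stop that is an equilibrium.*

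*Every distortion in (2.4) satisfies Assumption 5.1 and has $\kappa>1$.*

*Proof.* The last assertion is proved in Appendix B. Put $\varphi(p)=w(p)-p$. For $\varepsilon\ge0$ and $\theta\in(0,1]$, define
$$
k_\varepsilon(\theta)=(1+\varepsilon)\int_0^1\frac{w(\theta v)}{\theta v}\,v^\varepsilon\,dv
=1+\frac{1+\varepsilon}{\theta^{1+\varepsilon}}\int_0^\theta\varphi(p)\,p^{\varepsilon-1}dp .
$$
By the first expression, $k_\varepsilon$ is nonincreasing on $(0,p^*]$. The integral in the second expression is decreasing in $\theta$ on $[p^*,1]$. Therefore
$$
k_\varepsilon(1)>1\quad\Longrightarrow\quad k_\varepsilon(\theta)\ge k_\varepsilon(1)\ \text{ for all }\theta\in(0,1]. \tag{5.1}
$$
By monotone convergence, $k_\varepsilon(1)\to k_0(1)=\kappa$ as $\varepsilon\downarrow0$.

(a) Fix $\varepsilon\in(0,1)$ with $k_\varepsilon(1)>1$. Choose $b>s$ so close to $s$ that, for some $c>0$,
$$
c\le u'<c\,k_\varepsilon(1)\quad\text{on }[s-\varepsilon(b-s),\,b]\subset(0,\infty).
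$$
Let $\ell(m)=m-\varepsilon(b-m)$ for $m\le b$, and $\ell(m)=m$ for $m>b$. The trailing stop is finite and keeps $S$ in this interval.

On $\{\rho<\tau\}$ put $m=S^*_\rho$, $g=\varepsilon(b-m)$ and $\theta=(S_\rho-\ell(m))/g\in(0,1]$. Consider
$$
Z_t=\big(S_t-\ell(S^*_t)\big)(b-S^*_t)^{-1-1/\varepsilon}.
$$
In Itô's formula the terms in $dS^*$ cancel, so $dZ_t=(b-S^*_t)^{-1-1/\varepsilon}dS_t$.

For $v\in(0,1)$, let $m'=b-(b-m)v^\varepsilon$. Up to $T_{m'}\wedge\tau$ the process $Z$ is bounded, and it vanishes if $\tau$ comes first. Optional stopping shows that $S$ reaches $m'$ before $\tau$ with conditional probability $\theta v$. In that event,
$$
S_\tau\ge\ell(m')=\ell(m)+(1+\varepsilon)(b-m)(1-v^\varepsilon).
$$
In all cases $S_\tau\ge\ell(m)$. Changing variables from $x=\ell(m')$ to $v$, we obtain
$$
J_\rho(\tau)-u(\ell(m))\ \ge\ cg(1+\varepsilon)\int_0^1w(\theta v)\,v^{\varepsilon-1}dv\ =\ cg\theta\,k_\varepsilon(\theta).
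$$
By (5.1), this exceeds $u(S_\rho)-u(\ell(m))$, since $S_\rho-\ell(m)=g\theta$.

(b) Let $\tau>0$ be a trailing stop that is an equilibrium, and let $H$ be the survival function of $S_\tau$. Put $\bar m=\inf\{m\ge s:\ell(m)=m\}\le\infty$. For finite $m\in[s,\bar m]$, the classical formula [1] gives
$$
h(m):=\mathbf P(S^*_\tau\ge m)=\exp\Big(-\int_s^m\frac{dy}{y-\ell(y)}\Big).
$$
This function decreases continuously from $1$ to $q_0:=\lim_{m\uparrow\bar m}h(m)$. If $\bar m=\infty$, then $q_0=0$.

Take $q=h(m)>q_0$. The outcome $S_\tau$ is a nondecreasing function of $S^*_\tau$. By the strong Markov property, on the event that $m$ is reached, its conditional survival function at time $T_m$ is $H^q:=\min(H/q,1)$. The mean of this law is at most $m$. The equilibrium property and Jensen's inequality give
$$
u(0)+\int_0^\infty u'\,w(H^q)\,dx\ \ge\ u(m)\ \ge\ u(0)+\int_0^\infty u'\,H^q\,dx .
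$$
Thus $\int u'\varphi(H^q)\,dx\ge0$. This also holds for $0<q\le q_0$, because $H^q$ then takes only the values $0$ and $1$.

Integrate against $dq/q$ over $(0,1]$. Fubini's theorem applies, since $u$ is bounded and $\int_0^1|\varphi(p)|\,dp/p<\infty$. We get
$$
\int_{\{0<H<1\}}u'(x)\int_{H(x)}^1\frac{\varphi(p)}{p}\,dp\,dx\ \ge\ 0 .
$$
The inner integral is strictly negative. This is clear if $H(x)\ge p^*$. Otherwise it equals $\kappa-1-\int_0^{H(x)}\varphi(p)\,dp/p<0$.

Since $u'>0$, the variable $S_\tau$ must be constant. As $\tau>0$, we have $\ell(s)<s$, so $S_\tau<s$ with positive probability. Hence $J(\tau)<u(s)$, a contradiction. ∎

Part (a) is local and does not need the Markov property. Its proof works for any continuous local submartingale that leaves the chosen interval; the hitting probability is then at least $\theta v$.

It therefore also covers a continuous reward process $Y$ with $dY=dN+\beta\,d\langle N\rangle$, where $N$ is a local martingale. One needs only that $\beta\ge-K$ near $Y_0$ for some $K>0$, and that $Y$ leaves a neighborhood of $Y_0$ almost surely. Indeed, $e^{2KY}$ is then a local submartingale there. The conclusion thus survives stochastic coefficients and arbitrarily unfavorable bounded odds.

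For payoffs that are not too concave, the stop need not be tight.

**Corollary 5.3.** *Let Assumption 5.1 hold with $\kappa>1$. Let $u$ be concave and differentiable on $(0,\infty)$, with $xu'(x)$ nondecreasing. If $0<k<1-1/\kappa$, then*
$$
\tau=\inf\{t\ge0:S_t\le(1-k)S^*_t\}
$$
*is an equilibrium.*

*Proof.* At a time $\rho<\tau$, put $a=(1-k)S^*_\rho$ and $\theta=(S_\rho-a)/(kS^*_\rho)$. The formula for $h$ gives $H_\rho(x)=\theta(x/a)^{-1/k}$ for $x\ge a$. Since $xu'(x)\ge au'(a)$ there, (5.1) yields
$$
J_\rho(\tau)-u(a)\ \ge\ au'(a)\,k\int_0^1\frac{w(\theta v)}{v}\,dv\ \ge\ au'(a)\,k\theta\kappa .
$$
By concavity, $u(S_\rho)-u(a)\le au'(a)\,k\theta/(1-k)$. Finally, $1/(1-k)<\kappa$. ∎

For Prelec's distortion with $\delta=0.65$, we have $\kappa\approx1.37$. The second gambler of the Introduction, who leaves after losing a quarter of her highest fortune, then follows an equilibrium for every payoff $x^\gamma$ with $0<\gamma\le1$.

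### 5.2. Attaining the precommitted value

The Tversky–Kahneman distortion satisfies $2^{1-1/\delta}p^\delta\le w(p)\le p^\delta$, so the next result applies to it.

**Theorem 5.4.** *Let Assumption 5.1 hold, and suppose that $c_1p^\delta\le w(p)\le c_2p^\delta$ for some $\delta\in(0,1)$ and $c_1,c_2>0$. There is $\gamma_0<\delta$ with the following property. For $u(x)=x^\gamma$ with $\gamma_0<\gamma<\delta$, the precommitted value is finite, and it is attained by a trailing stop that is an equilibrium.*

*Proof.* Let $\delta/2\le\gamma<\delta$. Below, $c$, $C$ and the constants in $\asymp$ depend only on $w$. Put
$$
n=\frac{1-\gamma}{1-\delta},\qquad \varepsilon=\frac{\delta-\gamma}{1-\delta}=n-1=n\delta-\gamma .
$$

For $y>0$, let $p(y)$ be the smallest maximizer of $w(p)-yp$. It is nonincreasing and right-continuous in $y$. The maximum is nonnegative, so $yp(y)\le c_2p(y)^\delta$. Also,
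$$
c_2\,p(y)^\delta\ \ge\ \max_{0\le v\le1}\,(c_1v^\delta-yv)\ \ge\ c\min\big(1,y^{-\delta/(1-\delta)}\big).
$$
Hence $p(y)\asymp\min(1,y^{-1/(1-\delta)})$. Moreover, $p(y)=1$ for $y<\inf_{p<1}(1-w(p))/(1-p)$, and this infimum is positive by Assumption 5.1.

Put $H(x)=p\big((x/K)^{1-\gamma}\big)$, and choose $K$ so that $\int_0^\infty H\,dx=s$. This is possible because $n>1$. For each $x$, the number $H(x)$ maximizes $u'(x)w(p)-\gamma K^{\gamma-1}p$. So $H$ is optimal in (2.3), and its value is finite since $n\delta>\gamma$.

Let $\tau$ be its Azéma–Yor embedding, whose conditional laws are given by (3.4). At a time $\rho<\tau$, put $a=\inf\{x:H(x)<q\}$. Then $a\ge cK$ and $H(a)\le q\le H(a-)$. Therefore
$$
H_\rho(x)\asymp\theta\,(x/a)^{-n},\qquad x>a .
$$
It follows that $S_\rho-a=\int_a^\infty H_\rho\,dx\le C\theta a/\varepsilon$. For $z\ge0$ we have $(1+z)^\gamma-1\le\min(z,z^\gamma)\le z^\delta$. Hence
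$$
u(S_\rho)-u(a)\le C\,a^\gamma\theta^\delta\varepsilon^{-\delta}.
$$
On the other hand,
$$
J_\rho(\tau)-u(a)\ \ge\ c\int_a^\infty\gamma x^{\gamma-1}\theta^\delta(x/a)^{-n\delta}\,dx\ =\ c\gamma\,a^\gamma\theta^\delta\varepsilon^{-1}.
$$
Since $\delta<1$, the second bound exceeds the first when $\varepsilon$ is small, uniformly in $q$ and $\theta$. ∎

In this range the optimal law has a heavy upper tail. However high the price has risen, the remaining tail is attractive enough to keep the current self from selling.

## 6. Concluding remarks

The distribution formulation determines what a precommitted agent wants, and leaves open how she obtains it. We have used this freedom to secure the cooperation of her later selves. When the tolerance is positive and concave, the optimum can be implemented so that no self wishes to stop it earlier, and under Assumption 4.1 no other distortion has this property for all payoffs. For the standard reverse $S$-shaped distortions, remembering the running maximum is enough to sustain profitable gambling in equilibrium.

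The results have three limits. First, the cooperation is one-sided. Stopping at $\tau$ is enforced by the later selves or by a stop order, and we do not claim the stronger equilibrium notions in which a self may also delay $\tau$ briefly. Second, outside the cases listed in Section 3, we have not shown that the flow embedding is a stopping time of $S$ alone. Third, Theorem 5.2(b) concerns trailing stops only. We do not know the best equilibrium for a general reverse $S$-shaped distortion and a general payoff.

## Appendix A: Proof of Lemma 4.3

Since $w(p)\ge p$, we have $V\ge\sup_\tau\mathbf Eu(S_\tau)=\bar u(s)$. So $\bar u$ is finite. It is also nondecreasing and continuous on $[0,\infty)$, and hence locally absolutely continuous.

Let $X\ge0$ have mean at most $s$, and let $\varepsilon>0$. Splitting each value of $X$ into at most two points, we obtain $X'\ge0$ with
$$
\mathbf E[X'\mid X]=X,\qquad \mathbf E[u(X')\mid X]\ge\bar u(X)-\varepsilon .
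$$
For concave $w$, the functional $Y\mapsto\int_0^\infty w(\mathbf P(Y>y))\,dy$ is a mixture of upper-tail averages of $Y$. It is therefore monotone in the increasing convex order. It follows that the value of $X'$ under $u$ is at least the value of $X$ under $\bar u$, minus $\varepsilon$.

Thus (2.3) has the same value for $u$ and $\bar u$. So $\mu$ is optimal for $\bar u$, and $J(\mu)=\bar J(\mu)<\infty$. As $w$ is strictly increasing and $u\le\bar u$, this forces $u=\bar u$ $\mu$-almost surely.

Now let $p:[0,\infty)\to[0,1]$ be measurable with $\int p\,dx\le s$. Its decreasing rearrangement is the survival function of a law with mean at most $s$. Since $\bar u'$ is nonincreasing, rearranging does not decrease $\int\bar u'w(p)\,dx$, by the Hardy–Littlewood inequality. Hence $H$ maximizes this integral among all such $p$.

Take $p=H+tf$, where $f$ is bounded, has integral zero, and vanishes outside the bounded set $\{\varepsilon\le H\le1-\varepsilon\}$. Differentiating at $t=0$ gives $\int\bar u'w'(H)f\,dx=0$. Since $f$ and $\varepsilon$ are arbitrary, (4.1) follows. ∎

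## Appendix B: The distortions in (2.4)

For Prelec's distortion, put $t=-\log p$. Then $w(p)/p=\exp(t-t^\delta)$. This is less than $1$ for $0<t<1$, and is greater than $1$ and increasing for $t>1$. So Assumption 5.1 holds with $p^*=1/e$. Moreover,
$$
\kappa=\int_0^\infty e^{-t^\delta}dt=\int_0^\infty t^{1/\delta}e^{-t}dt>1
$$
by Jensen's inequality.

For the Tversky–Kahneman distortion,
$$
f(p):=\big(w(p)/p\big)^{-\delta}=p^{\delta(2-\delta)}+p^{\delta(1-\delta)}(1-p)^\delta .
$$
In each term the exponents sum to $\delta(2-\delta)<1$, so $f$ is strictly concave. Also $f(0)=0$, $f(1)=1$ and $f'(1-)=-\infty$. Hence $f$ increases to $1$ on some interval $(0,p^*)$ and exceeds $1$ on $(p^*,1)$. This is Assumption 5.1.

Put $r=1/\delta>1$. If $r\le2$, we use $p^\delta+(1-p)^\delta<2^{1-\delta}$ for $p\ne1/2$, and obtain
$$
\kappa>r\,2^{1-r}\ge1 .
$$
If $r\ge2$, we use $p^\delta+(1-p)^\delta<1+p^\delta$ and substitute $t=p^\delta$. This gives
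$$
\kappa>r\int_0^1(1+t)^{-r}dt=\frac{r-r\,2^{1-r}}{r-1}\ge1,
$$
because $r\,2^{1-r}\le1$ in this range. ∎
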